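# Large-time behavior of the Riemann problem for the relativistic Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that generic weak Riemann solutions of the relativistic Euler equations are time-asymptotically stable for the one-dimensional relativistic Boltzmann equation with hard balls. Each acoustic wave may be a shock or a rarefaction wave, and the tangential velocity may jump across the contact discontinuity. No derivative of the initial data is required. In particular the theorem covers the shock tube problem and yields its hydrodynamic limit. Unlike in the Newtonian monatomic gas, a purely thermal contact layer expands and emits sound of size $t^{-1/2}$. We show that this sound displaces each shock by an amount of exact order $\sqrt t$.

## 1. Introduction

The relativistic Boltzmann equation in slab symmetry is
$$F_t+\hat p\,F_x=Q(F,F),\qquad \hat p=p_1/p^0,\quad p^0=\sqrt{1+|p|^2}.\tag{1.1}$$
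Here $F(t,x,p)$ is the density of particles at $x\in\mathbb R$ with momentum $p\in\mathbb R^3$. The rest mass and the speed of light equal one. For hard balls, that is, a constant cross section,
$$Q(F,G)(p)=\int_{\mathbb R^3}\int_{\mathbb S^2}v_M\,[F(p')G(q')-F(p)G(q)]\,d\mathbf e\,dq,\qquad v_M=\frac{\sqrt{(p^0q^0-p\cdot q)^2-1}}{p^0q^0},$$
where $p',q'$ are the momenta after an elastic collision with outgoing direction $\mathbf e$ in the center-of-momentum frame [10]. The equilibria are the Jüttner distributions. These are the positive multiples of $\exp(-u^0(p^0-v\cdot p)/\theta)$, with temperature $\theta$, velocity $v$ and $u^0=(1-|v|^2)^{-1/2}$.

For the Newtonian equation, weak shock profiles were constructed by Caflisch and Nicolaenko [2], and their stability is due to Liu and Yu [18] and Yu [27]. Liu, Yang, Yu and Zhao [17] treated rarefaction waves, and Huang, Xin and Yang [12] treated contact waves. Patterns containing both shocks and rarefactions became accessible through the $a$-contraction method of Kang and Vasseur [14]. Kang, Vasseur and Wang [15] applied it to the Navier–Stokes–Fourier system. Wang and Yu [26] combined it with the macro-micro decomposition to prove the stability of a rarefaction–contact–shock pattern for Newtonian hard spheres, under $H^2$ perturbations and without tangential slip. Theirs is the closest earlier result. A related hydrodynamic limit was obtained by Choe, Kang and Kim [3].

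For (1.1), the linearized operator was analyzed by Dudyński and Ekiel-Jeżewska [6]. The stability of a constant equilibrium was proved by Glassey and Strauss [7]; see also [10, 13]. Speck and Strain [23] and Wang and Xiao [25] justified the Euler limit for smooth flows. Ruggeri, Xiao and Zhao [21] solved the inviscid Riemann problem, and LeFloch and Pascual-de-Zulueta [16] studied a viscous fluid model. Kinetic shock tubes have been computed in heavy-ion physics, for massless particles [1]. To our knowledge, the stability of a shock or of a composite wave has not been proved for (1.1). We prove it here.

The main new difficulty comes from the equation of state. At constant pressure, the volume of a Newtonian monatomic gas is linear in its enthalpy, so heat conduction does not change the volume of a contact layer. For the relativistic gas this function is strictly concave. The layer gains a volume of order $\sqrt t$ and acts as a piston. The emitted waves decay like $t^{-1/2}$, and the usual superposition of three waves leaves an error whose $L^2$ norm is not integrable in time. Our ansatz therefore contains the emitted sound, its reflections at the shocks, and the entropy waves that these reflections leave behind. The same concavity makes the emitted sound expansive, so that it can be merged into a rarefaction wave.

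A second difficulty is that discontinuities of the data persist. We split off an exponentially decaying rough part in such a way that the remainder still obeys the five conservation laws.

We now fix the setting. Let $\theta_0>0$, and let $J$ be the Jüttner distribution at rest with temperature $\theta_0$ and $\int J\,dp=1$. Let $H=L^2(J^{-1}dp)$, let $A$ be multiplication by $\hat p$, and put $Lf=Q(J,f)+Q(f,J)$. The kernel of $L$ is $\mathfrak N=\operatorname{span}\{J,p^0J,pJ\}$. The orthogonal projections onto $\mathfrak N$ and $\mathfrak N^\perp$ are $\mathbf P_0$ and $\mathbf P_1$. For $F$ near $J$ in $H$ set
$$n=\int F\,dp,\qquad j=\int\hat pF\,dp,\qquad V=(\tau,E,m)=\frac1n\Big(1,\int p^0F\,dp,\int pF\,dp\Big).$$
Let $M(V)$ be the Jüttner distribution with the same $V$, and write $J=M(V_0)$. The macro-micro decomposition [18] is
$$F=\mathcal M(U):=M(V)+G,\qquad U=(V,G),\quad G\in\mathfrak N^\perp .$$

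Define the mass coordinate by $dy=n\,dx-j\,dt$ and $y(0,0)=0$. Then (1.1) becomes $F_t+(nA-j)F_y=Q(F,F)$, or equivalently
$$\mathcal R(U):=U_t+\mathcal A(U)U_y-q(U)=0.\tag{1.2}$$
Here $\mathcal A$ and $q(U)=Q(\mathcal M(U),\mathcal M(U))\in\mathfrak N^\perp$ are smooth, and $q(V,0)=0$. The $V$-component of (1.2) is
$$V_t+(\varphi(V)+\Gamma(V)G)_y=0,\qquad \varphi=(-v_1,Pv_1,P,0,0),\tag{1.3}$$
where $P$ is the pressure and $\Gamma(V)$ is a bounded linear map. With the enthalpy $h=4\theta+K_1(1/\theta)/K_2(1/\theta)$, where $K_l$ are the modified Bessel functions, we have (see [23])
$$P\tau=\theta/u^0,\qquad E+P\tau=hu^0,\qquad m=hu^0v.\tag{1.4}$$
The entropy $\eta=\tau\int M(\ln M-1)\,dp$ satisfies $\nabla\eta=(u^0/\theta)(-P,-1,v)$ and $\nabla\eta\,D\varphi=0$.

We identify $\mathbb R^5$ with $\mathfrak N$ through $DM(V_0)$. Then $\nabla^2\eta(V_0)$ is the inner product of $H$, and at $(V_0,0)$
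$$D\mathcal M=I,\quad \mathcal A=A,\quad Dq=L,\quad D\varphi=A_0:=\mathbf P_0A\mathbf P_0,\quad \Gamma=\mathbf P_0A .$$
The Chapman–Enskog operators are $N(V)=D_Gq(V,0)^{-1}\mathbf P_1\mathcal A(V,0)\mathbf P_0$ and $B(V)=-\Gamma(V)N(V)$. For $U=(V,N(V)V_y)$ the two components of $\mathcal R(U)$ are
$$\mathcal R^V=V_t+\varphi(V)_y-(B(V)V_y)_y,\qquad \mathcal R^G=O(|\nabla_{t,y}V_y|+|\nabla_{t,y}V|^2).\tag{1.5}$$

The Euler system $V_t+\varphi(V)_y=0$ has speeds $\lambda_1<\lambda_2=0<\lambda_3$, with $\lambda_3=-\lambda_1=:c_0$ at $V_0$. The second field has the three-dimensional eigenspace $\{dP=dv_1=0\}$. The other two fields are genuinely nonlinear ([21], or Appendix A.1). We choose unit eigenvectors $r_1,r_3$ of $A_0$ with $\nabla\lambda_i(V_0)\cdot r_i=\alpha>0$. By Lax's construction [4], states $V_\pm$ near $V_0$ are joined by a 1-wave from $V_-$ to $V_\ell$, a contact discontinuity from $V_\ell$ to $V_r$, and a 3-wave from $V_r$ to $V_+$.

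Section 2 describes the three waves and states the theorem. Section 3 reduces the theorem to an a priori estimate. Section 4 treats the collision operator, and Sections 5 and 6 prove the estimate. The Appendix contains the proofs concerning the profiles and the ansatz.

*Notations.* The norm and inner product of $H$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. The norms of $L^2(\mathbb R;H)$ and $H^1(\mathbb R;H)$ are $\|\cdot\|$ and $\|\cdot\|_1$. The space $\mathcal Y$ is normed by the $H$-norm of $p\mapsto\operatorname{ess\,sup}_x|f(x,p)|$, so that $\|f\|_{\mathcal Y}^2\le 2\|f\|\,\|f_x\|$. The constants $c,C$, and those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\theta_0$. We assume $|V_\pm-V_0|\le\varepsilon\ll1$ and write
$$s=1+t,\qquad \xi=y/\sqrt s,\qquad \langle\xi\rangle=1+|\xi|,\qquad \varepsilon_1=\varepsilon^{1/8}.$$
Constructions are given for the 3-wave. Those for the 1-wave follow by the reflection $(x,p_1)\mapsto(-x,-p_1)$.

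## 2. Preliminaries and main result

### 2.1 Approximate rarefaction wave

If the $i$-wave is a rarefaction $V_i^{r}(y/t)$, its strength $\delta_i$ is the increase of $\lambda_i$ across it. A wave of strength zero is simply a constant state. We smooth the fan with algebraic tails, as in [19], and add a further tail of amplitude $k\in[0,1]$. Define $\varrho(t,y;k)\in(0,\delta_3)$ by
$$y-\lambda_3(V_r)s=\varrho s+x_0(\varrho),\qquad x_0(\varrho)=\frac1{\delta_3-\varrho}-\frac1\varrho-\frac{k^2}{\varrho^2}.\tag{2.1}$$
Let $V^R(t,y;k)$ be the point of the rarefaction curve through $V_r$ at which $\lambda_3=\lambda_3(V_r)+\varrho$. It solves the Euler system. By (2.1), $V^R-V_3^r\to0$ uniformly as $t\to\infty$.

**Lemma 2.1.**

1. *We have $0<\varrho_y\le\min(\delta_3^2,s^{-1})$, $|\partial_y^l\varrho|\lesssim\varrho_y^{(l+1)/2}$ for $l\ge1$, and $\|\varrho_{yy}\|\lesssim s^{-1}\min(\delta_3^{1/2},s^{-1/6})$.*
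2. *For $y\le c_0s/2$ we have $\varrho+s\varrho_y\lesssim\min(\delta_3,s^{-1})+ks^{-1/2}$. If also $y\ge0$ and $s\ge C\delta_3^{-2}$, then $\varrho=k|y-\lambda_3(V_r)s|^{-1/2}+O(s^{-1})$.*
3. *We have $|\partial_y^l\partial_k\varrho|\lesssim\partial_k\varrho\le2k$. For $s\ge C\delta_3^{-2}$ we have $\int_0^\infty(\partial_k\varrho)^2dy\lesssim\ln s$.*

*Proof.* Put $d=\min(\varrho,\delta_3-\varrho)$. Then $\varrho_y=(s+x_0')^{-1}$, $d^{-2}\le x_0'\lesssim d^{-3}$ and $|x_0^{(l)}|\lesssim(x_0')^{(l+1)/2}$. This gives the pointwise bounds in (1), and
$$\|\varrho_{yy}\|^2\lesssim\int_0^{\delta_3}(x_0'\varrho_y)^3\varrho_y^2\,d\varrho\lesssim s^{-2}\int_0^{\delta_3}\min(1,(sd^3)^{-3})\,d\varrho\lesssim s^{-2}\min(\delta_3,s^{-1/3}).$$

In (2), the number $X=\lambda_3(V_r)s-y\gtrsim s$ satisfies $X\le\varrho^{-1}+k^2\varrho^{-2}\le\varrho x_0'$, which gives the first bound. Under the additional conditions we have $\varrho\le\delta_3/2$ and $\varrho^2s\lesssim1$. Then (2.1) gives $X\varrho^2-k^2=O(\varrho)$, which is the expansion. It also gives $\varrho\gtrsim s^{-1}$.

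For (3), use $\partial_k\varrho=2k\varrho_y/\varrho^2$ and $\varrho_y\le\min(\varrho^2,\varrho^3/2k^2)$. The integral is at most $2\int_{c/s}^1d\varrho/\varrho$. ∎

### 2.2 Viscous contact wave

Put $\delta_2=|V_r-V_\ell|$, and let $P_*,v_*$ be the common values of $P,v_1$ at these two states. Define
$$\pi V=(E+P_*\tau-v_*m_1,\ m_2,\ m_3).$$
We parametrize the manifold $\{P=P_*,\,v_1=v_*\}$ as $V^c(b)$, with $\pi V^c(b)=b\in\mathbb R^3$. On this manifold the range of $D\varphi$ is the fixed plane $\ker\pi$, and $D\varphi$ is invertible on that plane. Put $D(b)=\pi B(V^c(b))\,\partial_bV^c(b)$.

**Lemma 2.2.**

1. *The equation $b_t=(D(b)b_y)_y$ has a solution $b_0(\xi)$ joining $\pi V_\ell$ to $\pi V_r$, with $|b_0^{(l)}|\lesssim\delta_2e^{-2c_1\xi^2}$ for $l\ge1$ and some $c_1>0$.*
2. *The vector*
$$\mathfrak m=\int\big(V^c(b_0)-V_\ell1_{\xi<0}-V_r1_{\xi>0}\big)\,d\xi$$
*lies in $\ker\pi$. Its $m_1$-component is zero, and its $\tau$-component lies between $c\delta_2^2$ and $C\delta_2^2$.*
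3. *For any $l_\pm\in\mathbb R^3$, the linearization of the equation at $b_0$ has a solution $s^{-1/4}b_1(\xi)$ such that, with $\bar l=|l_+|+|l_-|$,*
$$|b_1^{(l)}|\lesssim\bar l\,\langle\xi\rangle^{-1/2-l},\qquad b_1=l_\pm|\xi|^{-1/2}+O(\bar l\,|\xi|^{-5/2})\quad(\xi\to\pm\infty).$$

The proof is in Appendix A.1.

### 2.3 Shock profile

If the $i$-wave is a shock with speed $\sigma_i$, its strength is $\delta_3=\sigma_3-\lambda_3(V_+)$ or $\delta_1=\lambda_1(V_-)-\sigma_1$. Let $V^H(d)$ be the left state of the 3-shock with right state $V_+$ and speed $\lambda_3(V_+)+d$. Thus $V^H(\delta_3)=V_r$. Put $\beta=\langle B(V_0)r_i,r_i\rangle$. This number is the same for $i=1,3$ and is positive by Lemma 4.2.

**Lemma 2.3.** *For $0<d\lesssim\varepsilon$, equation (1.2) has a traveling wave $U^S(y;d)$ with speed $\lambda_3(V_+)+d$ joining $(V^H(d),0)$ to $(V_+,0)$. It satisfies*
$$U^S_y=-\frac{d^2}{2\beta}\operatorname{sech}^2\Big(\frac{dy}{2\beta}\Big)\frac{r_3}\alpha+O(\varepsilon d^2e^{-cd|y|}),\qquad d\,|G^S|+|U^S_{yy}|\lesssim d^3e^{-cd|y|}.$$
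*It is $C^1$ in $d$, and $|\partial_dU^S-1_{y<0}\,\partial_dV^H|+|\partial_dU^S_y|\lesssim e^{-cd|y|}$.*

Reducing a weak kinetic shock to a Burgers profile is a known procedure [2, 20]. We give a proof in Appendix A.2 because we need the dependence on $d$.

### 2.4 Main result

Let $F^{\rm step}=M(V_-)1_{x<0}+M(V_+)1_{x>0}$.

**Theorem 2.4.** *For every $\theta_0>0$ there is $\varepsilon_0>0$ with the following property. Suppose that $F_0\ge0$,*
$$|V_\pm-V_0|+\|F_0-F^{\rm step}\|+\|F_0-F^{\rm step}\|_{\mathcal Y}\le\varepsilon\le\varepsilon_0,$$
*and that*
$$\delta_2=0\qquad\text{or}\qquad\min(\delta_1,\delta_3)\ge e^{-1/\delta_2}.\tag{2.2}$$
*Then (1.1) has a unique global mild solution with data $F_0$ that is locally bounded in $\mathcal Y$. It is nonnegative, and $\|F(t)-J\|_{\mathcal Y}\lesssim\varepsilon^{1/3}$. In the mass coordinate,*
$$\lim_{t\to\infty}\operatorname*{ess\,sup}_y\big|F-F_1-F_2-F_3+M(V_\ell)+M(V_r)\big|=0.\tag{2.3}$$
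*Here $F_2=M(V^c(b_0(\xi)))$, and for $i=1,3$,*
$$F_i=M(V_i^r(y/t))\ \text{ for a rarefaction},\qquad F_i=\mathcal M\big(U_i^S(y-Y_i(t);\delta_i)\big)\ \text{ for a shock}.$$
*The position $Y_i$ of each shock is $C^1$, with $\dot Y_i\to\sigma_i$ and*
$$Y_i(t)=\sigma_it+(i-2)\,\mathfrak d_i\sqrt t+o(\sqrt t),\qquad c\,\frac{\delta_2^2}{\sqrt{\delta_i}}\le\mathfrak d_i\le C\,\frac{\delta_2^2}{\sqrt{\delta_i}}.\tag{2.4}$$
*The numbers $\mathfrak d_i$ do not depend on the perturbation $F_0-F^{\rm step}$.*

**Corollary 2.5.** *Let $V_\pm$ be as in Theorem 2.4. The solution of $F_t+\hat pF_x=\mathrm{Kn}^{-1}Q(F,F)$ with data $F^{\rm step}$ converges in $H$, as $\mathrm{Kn}\to0$, to the Jüttner distribution of the Euler Riemann solution. The convergence is essentially uniform on compact subsets of $\{t>0\}$ that avoid the shock and contact lines.*

**Remark.** The case $\delta_2=0$ includes a single shock, a single rarefaction, and any pair of acoustic waves. Condition (2.2) excludes only an exponentially thin set of data, in which a contact is present and an acoustic wave is absent or nearly so. We do not treat that case.

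## 3. Proof of main result

### 3.1 Local-in-time existence and the rough part

The gain and loss parts of $Q$ are positive and bounded on $H$ (Lemma 4.1). Hence $Q$ maps $\mathcal Y\times\mathcal Y$ to $\mathcal Y$, and maps $\mathcal Y\times L^2$ and $L^2\times\mathcal Y$ to $L^2$. Iteration along characteristics gives a unique local solution in $\mathcal Y$. If $\|F-J\|_{\mathcal Y}\le1$ initially, this norm at most doubles on a time interval of fixed length. Adding $CF$ to both sides of (1.1) makes the iteration preserve nonnegativity.

Let $\Pi$ be a Fourier multiplier in $x$ whose symbol is smooth, even, compactly supported and equal to one on $[-1,1]$.

**Proposition 3.1.** *Suppose that $\|F-J\|_{\mathcal Y}\le\varepsilon_1$ on $[0,t_1]$. Then $F=F^\flat+F^\sharp$, where $F^\flat-\Pi F_0\in C([0,t_1];H^1)$ and*
$$F^\flat_t+AF^\flat_x=Q(F^\flat,F^\flat)+S,\qquad F^\flat(0)=\Pi F_0,\qquad S(t,x)\in\mathfrak N^\perp,$$
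$$\|F^\sharp\|+\|F^\sharp\|_{\mathcal Y}+\|S\|_1\lesssim\varepsilon e^{-ct}.$$

*Proof.* Put $\mathcal N(f)=Q(F-J,f)+Q(f,F-J)-Q(f,f)$, which has values in $\mathfrak N^\perp$. Solve
$$F^\sharp_t+AF^\sharp_x=LF^\sharp+(1-\Pi)\mathcal N(F^\sharp),\qquad F^\sharp(0)=(1-\Pi)F_0 .$$
In $L^2\cap\mathcal Y$ the data are $O(\varepsilon)$, the operator $\Pi$ is bounded, and $\mathcal N$ has Lipschitz constant $O(\varepsilon_1)$ on a ball of radius $C\varepsilon$. By Lemma 4.3 below, Duhamel's formula is a contraction among functions decaying like $e^{-ct}$.

Subtracting from (1.1) gives the equation for $F^\flat$, with $S=\Pi\mathcal N(F^\sharp)$. Its $H^1$ regularity follows from Gronwall's inequality for difference quotients and Duhamel's formula. ∎

The function $y-\partial_x^{-1}n(F^\sharp)$ is a mass coordinate for $F^\flat$. It differs from $y$ by $O(\varepsilon e^{-ct})$, because $F^\sharp$ has no frequencies in $(-1,1)$. This difference does not affect (2.3), and from now on $y$ denotes the new coordinate. Writing $F^\flat=\mathcal M(U)$, we have $\mathcal R(U)=S$. In particular (1.3) holds exactly.

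### 3.2 Construction of the ansatz

Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Put
$$T=e^{N_0/\delta_2},\qquad \chi(t)=\zeta(t/T),$$
where $N_0$ is a large constant. The function $\chi$ switches on the emitted waves. If $\delta_2=0$, we take $\chi=0$ and omit all corrections.

*The emitted waves.* Let
$$W^+(s,y)=\sum_{l=1}^3|y-\lambda_l(V_r)s|^{-1/2}e_l^+,\qquad\Psi^+=D\varphi(V_r)W^+,$$
where $e_l^+$ lies in the $l$-th eigenspace of $D\varphi(V_r)$. Then $W_t^++\Psi^+_y=0$, and $\Psi^+$ is smooth across $y=0$. Write $e_3^+=k_+\hat r$, where $\nabla\lambda_3(V_r)\cdot\hat r=1$.

For a rarefaction take $e_1^+=e_2^+=0$. For a shock, determine $e_1^+$, $e_2^+$ and a number $\mathfrak d_3$ from $k_+$ by the reflection condition
$$W^+(1,\sigma_3)=\tfrac12\mathfrak d_3\,\partial_dV^H(\delta_3).\tag{3.1}$$
The weak shock expansions [4] are $\partial_dV^H(\delta_3)=2\hat r+O(\delta_3)$ and $\lambda_3(V_r)-\sigma_3=\delta_3+O(\delta_3^2)$. They give
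$$\mathfrak d_3=k_+\delta_3^{-1/2}(1+O(\varepsilon)),\qquad|e_1^+|+|e_2^+|\lesssim\delta_3^{1/2}|k_+|.\tag{3.2}$$

Define $W^-,\Psi^-,k_-,\mathfrak d_1$ by reflection, and put $\psi^\pm=\Psi^\pm(1,0)\in\ker\pi$. We choose $k_\pm$ so that
$$\psi^+-\psi^-=-\mathfrak m/2.\tag{3.3}$$
Use $(\tau,m_1)$ as coordinates on $\ker\pi$. By Appendix A.1, the vector $r_3/\alpha$ has components $(-a_1,a_2)$ with $a_1,a_2>0$. So the left side of (3.3) is
$$\sqrt{c_0}\,\big(-a_1(k_++k_-),\ a_2(k_+-k_-)\big)+O\big(\varepsilon^{1/2}(|k_+|+|k_-|)\big).$$
By Lemma 2.2(2), the linear system (3.3) has a unique solution, and
$$c\delta_2^2\le k_\pm\le C\delta_2^2.\tag{3.4}$$
This positivity allows us to use (2.1).

*The contact layer.* Take $b_1$ from Lemma 2.2(3) with $l_\pm=\pi e_2^\pm$. Put
$$\Sigma[b]=V^c(b)_t-\big(B(V^c(b))V^c(b)_y\big)_y.$$
Then $\Sigma[b_0]=s^{-1}\Sigma_0(\xi)$, and the derivative of $\Sigma$ at $b_0$ in the direction $s^{-1/4}b_1$ has the form $s^{-5/4}\Sigma_1(\xi)$.

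The equations for $b_0$ and $b_1$ say that $\Sigma_0,\Sigma_1\in\ker\pi$. The function $\Sigma_0$ has Gaussian decay, and an integration by parts gives $\int\Sigma_0=\mathfrak m/2$. The equation for $b_1$ gives $\frac14b_1+\frac\xi2b_1'=O(\delta_2^2\langle\xi\rangle^{-5/2})$, so $\Sigma_1$ obeys the same bound. Define
$$\psi_0=\psi^--\int_{-\infty}^\xi\Sigma_0,\qquad\psi_1=-\int_0^\xi\Sigma_1.$$
By (3.3), $\psi_0(\pm\infty)=\psi^\pm$. With $\zeta_+=\zeta(\xi+\frac32)$ and $\zeta_-=1-\zeta_+$, set
$$b=b_0+\chi s^{-1/4}b_1,\qquad\Psi=s^{-1/2}\psi_0+\chi\Big(s^{-3/4}\psi_1+\sum_\pm\zeta_\pm\big(\Psi^\pm-s^{-1/2}\psi^\pm\big)\Big),$$
$$V_2=V^c(b)+D\varphi(V^c(b))^{-1}\Psi,\qquad U_2=(V_2,N(V_2)V_{2y}).$$

*The acoustic waves.* For a rarefaction set
$$V_3=V^R(t,y;\chi k_+),\qquad U_3=(V_3,N(V_3)V_{3y}),\qquad\rho_3=\mu_3=\varrho_y .$$
For a shock we need a shift $X_3\in C^1$. We call it *admissible* if $X_3(0)=0$, $|\dot X_3|\le\varepsilon_1$ and $\delta_3\int\dot X_3^2dt\le1$. Put
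$$d(t)=\delta_3+\tfrac12\chi\mathfrak d_3s^{-1/2},\qquad\dot Y_3=\lambda_3(V_+)+d(t)+\dot X_3,\qquad Y_3(0)=\sigma_3,\tag{3.5}$$
$$U_3=U_3^S+\widetilde W,\qquad U_3^S=U^S(y-Y_3;d(t)),\qquad\widetilde W=\chi\,\zeta(Y_3-y)\big(W^+(s,y)-W^+(s,Y_3)\big),$$
$$\rho_3=-\frac{\delta_3^2}{2\beta}\operatorname{sech}^2\frac{\delta_3(y-Y_3)}{2\beta},\qquad\mu_3=\delta_3^2e^{-c\delta_3|y-Y_3|},$$
with $c$ small. In the reflected construction, $\rho_1$ is again positive for a rarefaction and negative for a shock. For an absent wave, $\rho_i=\mu_i=0$.

Finally we glue the three pieces:
$$\bar U=U_2+\zeta\Big(\frac{4y}{c_0s}\Big)(U_3-U_2)+\zeta\Big(-\frac{4y}{c_0s}\Big)(U_1-U_2),\qquad R=\mathcal R(\bar U)+\sum_{\rm shocks}\dot X_iU^S_{iy}.$$
Put $\bar F=\mathcal M(\bar U)$, $\mu=\mu_1+\mu_3$ and $\omega=s^{-1}e^{-c_1\xi^2}$.

**Proposition 3.2.** *Let $N_0$ be large. There is a function $\gamma(t)\ge0$ with $\sup\gamma+\int\gamma\,dt\lesssim\varepsilon^{1/3}$ such that, for all admissible shifts,*
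$$\Big|D\varphi(\bar V)\Big(\bar V_y-\sum_{i=1,3}\rho_i\frac{r_i}\alpha\Big)\Big|+|\bar G_y|+|\bar U_{yy}|+|\bar U_y|^2+|\bar G|^2\lesssim\varepsilon(\mu+\omega)+\gamma,\tag{3.6}$$
$$s^{-1/2}|\bar U_y|\lesssim\mu+\varepsilon\omega+\gamma,\qquad\int|\bar U_y|\,dy+\sup_y|\bar U_y|\lesssim\varepsilon,\qquad U^S_{iy}=\rho_i\frac{r_i}\alpha+O(\varepsilon\mu_i),\tag{3.7}$$
$$\partial_t\int_{-\infty}^y|\rho_i|=-\lambda_i(V_0)|\rho_i|+O(\varepsilon_1\mu_i+\gamma),\tag{3.8}$$
$$\int\|R^V\|\,dt\lesssim\varepsilon^{1/3},\qquad\int\|R\|_1^2\,dt\lesssim\varepsilon.\tag{3.9}$$

The proof is in Appendix A.3.

### 3.3 Construction of weight function and shifts

Write $z=U-\bar U=w+g$, where $w=V-\bar V$ and $g=G-\bar G$. Let $w_1,w_2,w_3$ be the components of $w$ in the eigenspaces of $A_0$. For $i=1,3$ we identify $w_i$ with the number $\langle w,r_i\rangle$.

The weight and the shifts follow the $a$-contraction method [14, 15, 26]. As in [8, 24], the weight serves to control transversal families, and it also varies across rarefactions. With a large constant $K_0$ put
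$$a=1+K_0\int_{-\infty}^y(|\rho_3|-|\rho_1|).$$
For each shock, define $X_i$ by
$$\dot X_i=\alpha\bar w_i,\qquad\bar w_i=\frac1{2\delta_i}\int|\rho_i|w_i\,dy,\qquad X_i(0)=0.\tag{3.10}$$
The right side is continuous in $t$ and locally Lipschitz in $(X_1,X_3)$, so there is a unique local solution. Note that $\int|\rho_i|\,dy=2\delta_i$.

### 3.4 A priori estimates

Set
$$\mathcal D=\|z_y\|^2+\|g\|^2,\qquad\Lambda=\sum_{i=1,3}\int|\rho_i||w|^2dy,\qquad\Omega=\int\omega|w|^2dy,\qquad\mathcal T=\mathcal D+\Lambda+\Omega.$$
At $t=0$ the ansatz differs from the step by $O(\min(\varepsilon,|y|^{-1}))$. With (3.7) this gives $\|z(0)\|_1\lesssim\varepsilon^{1/2}$.

**Proposition 3.3.** *Suppose that on $[0,t_1]$ the shifts are admissible, $\|F-J\|_{\mathcal Y}\le\varepsilon_1$ and $\|z\|_1\le\varepsilon_1$. Then*
$$\sup_{[0,t_1]}\|z\|_1^2+\int_0^{t_1}\mathcal T\,dt\lesssim\varepsilon^{2/3}.$$

The proof occupies Sections 5 and 6.

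### 3.5 Global-in-time existence

The hypotheses of Proposition 3.3 hold for a short time. Its conclusion and (3.10) give $|\dot X_i|\lesssim\varepsilon^{1/3}$ and $\delta_i\int\dot X_i^2\lesssim\int\Lambda\lesssim\varepsilon^{2/3}$. By Minkowski's inequality and (3.7),
$$\|\bar F-J\|_{\mathcal Y}\le|M(V_-)-J|+\int|\bar F_y|\,dy\lesssim\varepsilon.$$
Hence $\|F-J\|_{\mathcal Y}\lesssim\varepsilon^{1/3}$. All the hypotheses are strictly improved, so by local existence and continuity they hold for all time.

### 3.6 Time-asymptotic behavior

Let $f=F^\flat-\bar F$. By Proposition 3.3, (3.6) and (5.1), the function $\mathcal H_1=\frac12\int n|f_y|^2dy$ is integrable in time. By Proposition 6.1, its derivative is bounded above by an integrable function. Thus $\mathcal H_1\to0$, and $\|f\|_{\mathcal Y}\to0$.

The terms $F^\sharp$, $\Psi$, $b-b_0$, $\widetilde W$, $d-\delta_3$ and the corrections $N(V_l)V_{ly}$ tend to zero uniformly where they are used. Each of the three waves tends to its end state outside its own region. This proves (2.3).

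Moreover $\dot X_i\to0$ by (3.10), and $\dot X_i\in L^2(0,\infty)$ implies $X_i=o(\sqrt t)$. Now (2.4) follows from (3.5), (3.2) and (3.4). Theorem 2.4 is proved.

The solution in Corollary 2.5 is $F(t/\mathrm{Kn},x/\mathrm{Kn})$. In the mass coordinate its convergence follows from (2.3) and (2.4). The rescaled maps $(t,y)\mapsto x$ vanish at the origin, and their gradients $(j/n,\tau)$ are bounded and converge almost everywhere. These maps therefore converge locally uniformly to the corresponding map of the Euler solution. This transfers the convergence to $(t,x)$. ∎

## 4. Properties of the collision operator

**Lemma 4.1.**

1. *The gain and loss parts of $Q$ are bounded bilinear maps on $H$, and $Q(F,F)\in\mathfrak N^\perp$.*
2. *The operator $L$ is self-adjoint and nonpositive, with kernel $\mathfrak N$. It has the form $-\nu+\mathcal K_2-\mathcal K_1$, where $\nu(p)\asymp1$ and $\mathcal K_1,\mathcal K_2$ are compact integral operators with nonnegative kernels. Consequently $\langle Lg,g\rangle\le-c|g|^2$ on $\mathfrak N^\perp$.*

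Part (2) is known; see [6, 7], and [10] for the hard ball case. For (1), recall that $v_M\,d\mathbf e\,dp\,dq$ and $J(p)J(q)$ are invariant under $(p,q)\leftrightarrow(p',q')$, and that $v_M\le2$. Write the three functions as $\sqrt J f_l$. The gain term, tested with the third function, is $\int v_Mf_1(p')f_2(q')f_3(p)\sqrt{J(q)}$, and Cauchy–Schwarz bounds it by $C\prod_l\|f_l\|_{L^2}$. The loss term is handled in the same way.

In the next lemma $N=L^{-1}\mathbf P_1A\mathbf P_0$ and $B=-N^*LN$ are evaluated at $V_0$. The $B_{kl}$ are the blocks of $B$ in the eigenspaces of $A_0$. We use the compensating matrix of Shizuta–Kawashima type [22] given by $\mathsf K_{ll}=0$ and $\mathsf K_{kl}=2B_{kl}/(\lambda_k-\lambda_l)$, and put
$$I(z)=\int\Big(\tfrac12\langle\mathsf Kw,w_y\rangle-2\langle g,Nw_y\rangle\Big)dy.$$

**Lemma 4.2.** *The blocks $B_{ll}$ are positive definite. If $z=w+g$ solves $z_t+Az_y=Lz+e$, then*
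$$\frac{dI}{dt}+\int\langle Lg,g\rangle\,dy\le-\sum_l\int\langle B_{ll}w_{ly},w_{ly}\rangle\,dy-c\|g-Nw_y\|^2+C\|z_y\|(\|g_y\|+\|e\|).$$

*Proof.* Suppose that $A_0r=\lambda r$ and $\langle Br,r\rangle=0$. Then $\mathbf P_1Ar=0$, so $Ar=\lambda r$. Since $A$ has no eigenvalues, $r=0$.

The matrix $\mathsf K$ is skew. Up to the last term of the asserted inequality, integration by parts gives
$$\frac{dI}{dt}=-\int\Big(\langle\mathsf KA_0w_y,w_y\rangle+2\langle Bw_y,w_y\rangle+2\langle Lg,Nw_y\rangle\Big)dy.$$
Now use the identity
$$\langle Lg,g\rangle-2\langle Lg,Nw_y\rangle-\langle Bw_y,w_y\rangle=\langle L(g-Nw_y),g-Nw_y\rangle,$$
and the fact that the symmetric part of $B+\mathsf KA_0$ is $\operatorname{diag}(B_{ll})$. ∎

**Lemma 4.3.** *If $f\in L^2\cap\mathcal Y$ has no frequencies in $(-1,1)$, then $u=e^{t(L-A\partial_x)}f$ satisfies $\|u\|_{L^2\cap\mathcal Y}\lesssim e^{-ct}\|f\|_{L^2\cap\mathcal Y}$.*

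*Proof.* For large $C$, the functional $\frac12\|u\|^2+I(u)+C\|u_x\|^2$ is equivalent to $\|u\|_1^2$. By Lemma 4.2 its derivative is at most $-c\|u_x\|^2$. The same calculation at a single frequency $\kappa$ gives
$$\|e^{t(L-i\kappa A)}\|_{H\to H}\lesssim e^{-c\kappa^2t/(1+\kappa^2)}.\tag{4.1}$$
This proves the decay in $L^2$.

For $\mathcal Y$ we use the double Duhamel argument, as in [9]. Let $\mathcal K=\mathcal K_2-\mathcal K_1$. Obtain $\mathcal K^{(l)}$ by restricting its kernel to the set where $|p|$, $|q|$ and the kernel of $\mathcal K_1+\mathcal K_2$ are at most $l$. Then $\mathcal K-\mathcal K^{(l)}$ is dominated by an operator $T_l$ whose nonnegative kernel decreases to zero.

A positive operator on $L^2$ that is dominated by a compact one is compact [5], so each $T_l$ is compact. Choose nonnegative unit vectors with $\langle T_lf_l,g_l\rangle=\|T_l\|$, and let $f_\infty,g_\infty$ be weak limits along a subsequence. Then $\lim\|T_l\|\le\langle T_kf_\infty,g_\infty\rangle$ for every $k$, so the limit is zero. Hence $\mathcal K^{(l)}\to\mathcal K$ in operator norm on $\mathcal Y$.

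Put $\mathsf T(t)=e^{-t(\nu+A\partial_x)}$, which decays exponentially on $\mathcal Y$. Since
$$\int_{|q|\le l}|f(x-\hat qt)|\,dq\le C_lt^{-1/2}\|f\|,$$
the operator $\mathcal K^{(l)}\mathsf T(t)\mathcal K^{(l)}$ maps $L^2$ to $\mathcal Y$ with norm at most $C_lt^{-1/2}e^{-ct}$. Insert this into
$$u=\mathsf Tf+\mathsf T*\mathcal K\mathsf Tf+\mathsf T*\mathcal K\mathsf T*\mathcal Ku.$$
For small $c'>0$, on any bounded time interval, we get
$$\sup e^{c't}\|u\|_{\mathcal Y}\le C\|f\|_{\mathcal Y}+C\|T_l\|\sup e^{c't}\|u\|_{\mathcal Y}+C_l\|f\|.$$
Taking $l$ large finishes the proof. ∎

## 5. Lower order estimates

In Sections 5 and 6 we assume the hypotheses of Proposition 3.3. Put
$$\mathrm{Err}=\varepsilon_1^{1/2}\mathcal T+\varepsilon_1^{-1/2}\big(\gamma\|z\|^2+\|R\|_1^2+\|S\|_1^2\big)+\|R^V\|\,\|z\|.$$
With $\Theta=\theta/(\theta_0u^0)$, define
$$\mathcal E=\Theta(\bar V)\big(\eta(V)-\eta(\bar V)-\nabla\eta(\bar V)\cdot w\big),\qquad\mathcal H_0=\int\big(a\mathcal E+\tfrac12|g|^2\big)dy+I(z).$$

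**Proposition 5.1.** *For a suitable $K_0$,*
$$\frac{d\mathcal H_0}{dt}+c\big(\|w_y\|^2+\|g\|^2+\Lambda\big)\le C\|g_y\|^2+C\,\mathrm{Err}.$$

*Proof. Step 1. Error terms.* For a shock, average the inequality $|w(y)|^2\le2|w(y')|^2+2|y-y'|\|w_y\|^2$ over $|y'-Y_i|\le1/\delta_i$ and integrate against $\mu_i$. This gives
$$\int\mu|w|^2dy\lesssim\Lambda+\mathcal D.\tag{5.1}$$
Also $\delta_i\dot X_i^2\lesssim\Lambda$ by (3.10).

Call a function $e$ *small* if
$$\|e\|^2\lesssim\varepsilon_1\mathcal T+\gamma\|z\|^2+\|R\|_1^2+\|S\|_1^2.$$
In that case $\mathcal T^{1/2}\|e\|+\|e\|^2\lesssim\mathrm{Err}$. By (3.6) and (5.1), the following functions are small:
$$\varepsilon_1(|z_y|+|g|),\qquad(|\bar U_y|+|\bar U_{yy}|+|\bar G|+\mu)|z|,\qquad|\dot X_i|\mu_i.$$
Since $q(V,0)=0$, we have $q(U)-q(\bar U)=Lg+O(\varepsilon_1|g|+|\bar G||w|)$. Subtracting the equations for $U$ and $\bar U$ therefore gives
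$$z_t+Az_y=Lz+e\qquad\text{with $e$ small.}\tag{5.2}$$

*Step 2. The relative entropy identity.* Put
$$\mathcal Q=-\Theta(\bar V)\nabla\eta(\bar V)\cdot\big(\varphi(V)-\varphi(\bar V)\big)=(P-\bar P)(v_1-\bar v_1)/\theta_0 .$$
Then $D_V\mathcal Q=D_V\mathcal E\,D\varphi(V)$, and so
$$\mathcal E_t+\mathcal Q_y=\mathcal B[\bar V_y]+D_V\mathcal E\,(V_t+\varphi(V)_y)+D_{\bar V}\mathcal E\,(\bar V_t+\varphi(\bar V)_y),\tag{5.3}$$
where $\mathcal B[Z]=D_{\bar V}\mathcal Q\,Z-D_{\bar V}\mathcal E\,D\varphi(\bar V)Z$. The matrix $\nabla^2\eta\,D\varphi$ is symmetric. Hence, with all coefficients evaluated at $\bar V$,
$$\mathcal B[Z]=-\Theta\,\nabla^2\eta\,Z\cdot\big(\varphi(V)-\varphi(\bar V)-D\varphi\,w\big)+(\nabla\ln\Theta\cdot Z)\,\mathcal Q-(\nabla\ln\Theta\cdot D\varphi Z)\,\mathcal E .$$
If $D\varphi(\bar V)Z=0$, then $P$ and $v_1$ are stationary along $Z$, so $\mathcal B[Z]=0$ by its definition. Thus $|\mathcal B[Z]|\lesssim|D\varphi(\bar V)Z||w|^2$.

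Taylor expansion at $V_0$ gives
$$\mathcal Q-\lambda_i\mathcal E=\tfrac12\sum_l(\lambda_l-\lambda_i)|w_l|^2+O(\varepsilon_1|w|^2),\qquad\mathcal B[r_i]=-\tfrac\alpha2w_i^2+O\big(|w||w-w_i|+\varepsilon_1|w|^2\big),$$
where the speeds are taken at $V_0$. By (3.8), the weight contributes at most $-\frac12c_0K_0|\rho_i||w-w_i|^2$ for each $i$, up to error terms. Fix $K_0$ large; then $a=1+O(\varepsilon)$. Using (3.6), (5.1) and Young's inequality, we obtain
$$\int\big(a_t\mathcal E+a_y\mathcal Q+a\mathcal B[\bar V_y]\big)dy\le\sum_{i=1,3}\int\Big[\Big(\frac{|\rho_i|}8-\frac{\rho_i}2\Big)w_i^2-|\rho_i||w-w_i|^2\Big]dy+C\,\mathrm{Err}.\tag{5.4}$$

*Step 3. Microscopic terms and shifts.* Put $\widetilde\Gamma=\Gamma(V)G-\Gamma(\bar V)\bar G$. The last two terms of (5.3) equal
$$-D_V\mathcal E\,\widetilde\Gamma_y-(D_V\mathcal E+D_{\bar V}\mathcal E)(\Gamma(\bar V)\bar G)_y+D_{\bar V}\mathcal E\Big(R^V-\sum\dot X_iV^S_{iy}\Big).$$
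We multiply by $a$ and integrate.

- The functions $(aD_V\mathcal E)_y-w_y$ and $\widetilde\Gamma-\mathbf P_0Ag$ are small. So the first term gives $\int\langle w_y,Ag\rangle\,dy+O(\mathrm{Err})$.
- We have $D_V\mathcal E+D_{\bar V}\mathcal E=O(|w|^2)$. By (3.6) the second term gives $O(\mathrm{Err})$.
- We have $aD_{\bar V}\mathcal E=-w+O(\varepsilon_1|w|)$. By (3.7) and (3.10) the third term gives $-\sum_{\rm shocks}2\delta_i\bar w_i^2+O(\mathrm{Err})$.

On the other hand, (5.2) gives
$$\frac12\frac d{dt}\|g\|^2=\int\big(\langle Lg,g\rangle-\langle g,Aw_y\rangle\big)dy+O(\mathrm{Err}).$$
The two cross terms cancel. By Lemma 4.2, $d\mathcal H_0/dt$ is therefore at most the right side of (5.4) plus
$$-\sum_{\rm shocks}2\delta_i\bar w_i^2-\beta\|w_{1y}\|^2-\beta\|w_{3y}\|^2-c\|w_{2y}\|^2-c\|g-Nw_y\|^2+C\|z_y\|\|g_y\|+C\,\mathrm{Err}.$$

*Step 4. Conclusion.* For a rarefaction, $\rho_i\ge0$ and (5.4) has the right sign. For a shock we use the Poincaré inequality of [14]:
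$$\int_0^1\Big|\phi-\int_0^1\phi\Big|^2dr\le\frac12\int_0^1r(1-r)|\phi'|^2dr .$$
Take $r=\frac12\big(1+\tanh(\delta_i(y-Y_i)/2\beta)\big)$. Then $|\rho_i|\,dy=2\delta_i\,dr$ and $\beta r_y=\delta_ir(1-r)$, so
$$\beta\|w_{iy}\|^2\ge\int|\rho_i|w_i^2\,dy-2\delta_i\bar w_i^2.$$
It follows that
$$\frac58\int|\rho_i|w_i^2\,dy-2\delta_i\bar w_i^2-\frac34\beta\|w_{iy}\|^2\le-\frac18\int|\rho_i|w_i^2\,dy .$$
The remaining dissipation controls $\|w_y\|^2+\|g\|^2$. Young's inequality for $\|z_y\|\|g_y\|$ completes the proof. ∎

## 6. Higher order estimates

Recall that $f=F^\flat-\bar F$ and $\mathcal H_1=\frac12\int n|f_y|^2dy=\frac12\int|f_x|^2dx$, where $n=n(F^\flat)$.

**Proposition 6.1.** *We have $d\mathcal H_1/dt+c\|g_y\|^2\le C\,\mathrm{Err}$.*

*Proof.* In the original variables $f_t+Af_x=\mathfrak h$, where
$$\mathfrak h=q(U)-q(\bar U)+S-(n(f)A-j(f))\bar F_y-D\mathcal M(\bar U)\Big(R-\sum\dot X_iU^S_{iy}\Big).$$
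Since $A$ is constant and self-adjoint, $d\mathcal H_1/dt=\int n\langle f_y,\mathfrak h_y\rangle\,dy$. The functions $nf_y-z_y$ and $\mathfrak h_y-Lg_y$ are small, and $\langle z_y,Lg_y\rangle\le-c|g_y|^2$. ∎

It remains to control $\Omega$. We use the heat kernel multipliers of Huang, Li and Matsumura [11].

**Proposition 6.2.** *There is a functional $\mathcal H_2=O(\|w\|^2)$ such that*
$$\frac{d\mathcal H_2}{dt}+c\,\Omega\le C\big(\mathcal D+\Lambda+s^{-3/2}\|z\|^2+\mathrm{Err}\big).$$

*Proof.* The functions $\Xi'=(P,v_1)$ and $\Xi''=(\eta,m_2,m_3)$ form a coordinate system $\Xi$ near $V_0$. In these coordinates $D\varphi$ becomes $\operatorname{diag}(\mathsf C,0)$, where the $2\times2$ matrix $\mathsf C(V)$ has eigenvalues $\lambda_1,\lambda_3$. The difference $\phi=\Xi(V)-\Xi(\bar V)=(\phi',\phi'')$ satisfies
$$\phi_t+\operatorname{diag}(\mathsf C(V),0)\phi_y=-D\Xi(V)\widetilde\Gamma_y+O\Big((\mu+\varepsilon\omega+\gamma)|w|+|R^V|+\sum|\dot X_i|\mu_i\Big)\tag{6.1}$$
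by (3.6). Let $\mathbf l_1,\mathbf l_3$ be left eigenvectors of $\mathsf C$, and put $\mathsf S=\sum\lambda_i\,\mathbf l_i\otimes\mathbf l_i$. Then $\mathsf{SC}$ is symmetric and positive definite. Define
$$h_1=-s^{-1/2}\int_0^\xi e^{-c_1r^2}dr,\qquad h_2=\int_{-\infty}^\xi e^{-c_1r^2/2}dr,\qquad\mathcal H_2=\int\big(h_1\,\phi'\cdot\mathsf S(V)\phi'+h_2^2|\phi''|^2\big)dy.$$
We have $-h_{1y}=h_{2y}^2=\omega$ and $h_{2t}=h_{2yy}/2c_1$. So the main terms in $d\mathcal H_2/dt$ are
$$-\int\omega\,\phi'\cdot\mathsf{SC}\phi'\,dy-\frac1{c_1}\int\big(\omega|\phi''|^2+2h_2h_{2y}\,\phi''\cdot\phi''_y\big)dy\le-c\,\Omega+C(\mathcal D+\mathrm{Err}).$$

The terms containing $h_{1t}$ or derivatives of $\mathsf S$ and $\mathsf C$ are bounded by
$$C\int\big(s^{-3/2}+s^{-1/2}|\bar U_y|+s^{-1/2}|z_y|\big)|w|^2dy.$$
Here we use (3.7), (5.1) and
$$s^{-1/2}\int|z_y||w|^2dy\lesssim s^{-1/2}\|z_y\|^{3/2}\|z\|^{3/2}\lesssim\mathcal D+s^{-2}\|z\|^6.$$

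After an integration by parts, the term with $\widetilde\Gamma_y$ is at most
$$C\int|\widetilde\Gamma|\big(|z_y|+(|\bar U_y|+\sqrt\omega)|w|\big)dy\le\tfrac c2\Omega+C(\mathcal D+\mathrm{Err}).$$
By (5.1), the last term of (6.1) contributes $O(\mathcal D+\Lambda+\mathrm{Err})$. ∎

*Proof of Proposition 3.3.* Put $\mathcal H=\mathcal H_0+C_2\mathcal H_1+c_2\mathcal H_2$. Choose $C_2$ large, then $c_2$ small, and finally $\varepsilon_0$ small. Then $\mathcal H\asymp\|z\|_1^2$, and Propositions 5.1, 6.1 and 6.2 give
$$\frac{d\mathcal H}{dt}+c\mathcal T\lesssim(\varepsilon_1^{-1/2}\gamma+s^{-3/2})\mathcal H+\|R^V\|\mathcal H^{1/2}+\varepsilon_1^{-1/2}(\|R\|_1^2+\|S\|_1^2).$$
Gronwall's inequality, (3.9) and Proposition 3.1 yield $\sup\mathcal H+\int\mathcal T\lesssim\varepsilon+\varepsilon^{2/3}+\varepsilon^{15/16}$. ∎

## Appendix

### A.1 Thermodynamics and proof of Lemma 2.2

Put $\mathsf R(\theta)=K_1(1/\theta)/K_2(1/\theta)$. It extends smoothly to $\theta=0$, with $\mathsf R=1-\frac32\theta+\frac{15}8\theta^2+\cdots$. The Bessel recurrences give $\theta^2\mathsf R'+\mathsf R^2+3\theta\mathsf R=1$. Differentiating,
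$$\theta^2\mathsf R''+(5\theta+2\mathsf R)\mathsf R'+3\mathsf R=0,\qquad\theta^2\mathsf R'''+(7\theta+2\mathsf R)\mathsf R''+(8+2\mathsf R')\mathsf R'=0.$$
At a first zero of $\mathsf R'$, the first identity would give $\mathsf R''<0$, which is impossible. So $\mathsf R'<0$. At a first zero of $\mathsf R''$ we would have $-\frac32<\mathsf R'<0$, hence $\mathsf R'''>0$, which is also impossible. Therefore
$$h''>0,\qquad\tfrac32<c_v:=h'-1<3.\tag{A.1}$$
The second identity also gives $\theta(\theta h'')'\le8-6\theta h''$, so $\theta h''\le\frac43$.

The sound speed $c_s$ satisfies $c_s^2=h'\theta/(c_vh)\le\frac5{12}$. Since $\theta h'<h$, along an isentrope at rest
$$\frac{d\ln c_s}{d\ln n}=\frac1{2c_v}\Big(1-\frac{\theta h'}h-\frac{\theta h''}{h'c_v}\Big)\ge-\frac{16}{135}.$$
For $v_2=v_3=0$ the Eulerian speed is $\lambda^E=(v_1+c_s)/(1+v_1c_s)$, and $\lambda_3=n(\lambda^E-v_1)$. At $V_0$, along $r_3$, we have $dv_1=c_0\,dn$. Hence
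$$d\lambda_3=d\lambda^E=c_0\Big(1-c_0^2+\frac{d\ln c_s}{d\ln n}\Big)dn,$$
and the bracket is positive. This recovers genuine nonlinearity. It also shows that $\tau$ decreases and $m_1$ increases along $r_3$.

*Proof of (1).* When $V_\pm=V_0$, the matrix $D(\pi V_0)$ is similar to $B_{22}$ and commutes with the sign changes of $m_2$ and $m_3$. So it equals $\operatorname{diag}(D_l)$ with $D_l>0$.

For a continuous curve $b$ within $C\varepsilon$ of $\pi V_0$, solve $\Phi_b'=-\frac\xi2D(b)^{-1}\Phi_b$ with $\Phi_b(0)=I$. Duhamel's formula gives
$$\Phi_b=\operatorname{diag}(e^{-\xi^2/4D_l})+O(\varepsilon e^{-c\xi^2}),\qquad|\Phi_b-\Phi_{\tilde b}|\lesssim e^{-c\xi^2}\sup|b-\tilde b|.$$
With $\Delta=\pi(V_r-V_\ell)$, the map
$$b\mapsto\pi V_\ell+\Big(\int_{-\infty}^\xi D(b)^{-1}\Phi_b\Big)\Big(\int_{\mathbb R}D(b)^{-1}\Phi_b\Big)^{-1}\Delta$$
is therefore a contraction. Its fixed point is $b_0$, and
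$$b_0'=(\Delta_l\mathsf G_l')_l+O(\varepsilon\delta_2e^{-c\xi^2}),\tag{A.2}$$
where the $\mathsf G_l$ are centered Gaussian distribution functions. The higher derivatives are estimated from the equation.

*Proof of (2).* We have $\mathfrak m=-\int\xi\,V^c(b_0)'\,d\xi$, and so $\pi\mathfrak m=2\int(Db_0')'\,d\xi=0$. By (1.4), $m_1$ is a constant multiple of the first component $b^1$ of $b$. Its contribution to $\mathfrak m$ thus vanishes.

For $v_*=0$, (1.4) gives
$$P_*\tau=\theta(h)\,h/b^1,\qquad h^2=(b^1)^2-m_2^2-m_3^2,$$
where $\theta(h)$ is the inverse of $h(\theta)$. By (A.1), the Hessian of $\tau(b)$ at the base point is diagonal, with entries $\tau_{ll}<0$. Subtract from $\tau(b)$ its linearization at $\pi V_\ell$, which contributes nothing. Then (A.2) yields
$$\mathfrak m_\tau=\sum_l|\tau_{ll}|\Delta_l^2\int\xi\,\mathsf G_l\mathsf G_l'\,d\xi+O(\varepsilon\delta_2^2).$$
The integrals are positive, because $\mathsf G_l'$ is even and $\mathsf G_l$ is increasing.

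*Proof of (3).* The equation is
$$(D(b_0)b_1'+\mathsf Eb_1)'+\tfrac\xi2b_1'+\tfrac14b_1=0,$$
where $\mathsf E$ and its derivatives are $O(\delta_2e^{-c\xi^2})$. Consider a solution with data of size one at $\xi=0$. The outward propagator of $\partial_\xi+\frac\xi2D^{-1}$ from $\xi'$ to $\xi$ is $O(e^{-c(\xi^2-\xi'^2)})$. So Duhamel's formula gains a factor $\langle\xi\rangle^{-1}$ on polynomially bounded sources.

First, $|b_1'(\xi)|\lesssim\langle\xi\rangle^{-1}(1+\sup_{|\xi'|\le|\xi|}|b_1|)$, so $b_1$ grows at most polynomially. Next suppose that $b_1=O(\langle\xi\rangle^\kappa)$. The differentiated equations give $b_1^{(l)}=O(\langle\xi\rangle^{\kappa-l})$. The equation itself then gives $(|\xi|^{1/2}b_1)'=O(|\xi|^{\kappa-5/2})$ for $|\xi|\ge1$. After finitely many repetitions we reach $\kappa=-\frac12$. This yields the limits $l_\pm$ and the stated bounds, uniformly in the parameters.

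The linear map $(b_1(0),b_1'(0))\mapsto(l_-,l_+)$ on $\mathbb R^6$ therefore converges, as $\varepsilon\to0$, to the map for $D=\operatorname{diag}(D_l)$ and $\mathsf E=0$. That map is onto, as the heat flow of $(l_-1_{y<0}+l_+1_{y>0})|y|^{-1/2}$ shows. So the inverse exists and is uniformly bounded. ∎

### A.2 Proof of Lemma 2.3

We work in the original coordinates, with Eulerian speed $\sigma$. Write $F=M(V_+)+f$, let $L_+$ be the linearized collision operator at $M(V_+)$, and put $r=r_3$. After the macroscopic part is integrated once, the profile equation is
$$\mathcal L(\partial_x)f=Q(f,f),\qquad\mathcal L(\kappa)=\mathbf P_0(A-\sigma)+\kappa\,\mathbf P_1(A-\sigma)-L_+,\qquad f(+\infty)=0.$$

At $(\kappa,\sigma,V_+)=(0,c_0,V_0)$, the operator $\mathcal L$ is Fredholm, with kernel spanned by $r$ and cokernel spanned by $r+Nr$. Near this point, Lyapunov–Schmidt reduction writes $\mathcal L^{-1}$ as a regular part plus a rank-one operator divided by a scalar function. At the point itself, the rank-one operator is $r\langle r+Nr,\cdot\rangle$. The scalar function has $\kappa$-derivative $\langle Nr,\mathbf P_1Ar\rangle=-\beta$ and $\sigma$-derivative $-1$.

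Thus $\mathcal L^{-1}$ has exactly one pole $\kappa_*$ near zero, and it is real and simple. It vanishes exactly when $\sigma=\lambda^E(V_+)$. Since $d=(\sigma-\lambda^E(V_+))/\tau_+$, we obtain $\kappa_*=-(d/\beta)(1+O(\varepsilon))$.

For $\kappa\neq0$ we have $\mathcal L^{-1}=(\kappa(A-\sigma)-L_+)^{-1}$ on $\mathfrak N^\perp$. By (4.1) and a Neumann series, this is bounded in a fixed strip about the imaginary axis, outside a fixed neighborhood of zero. Hence, on $\mathfrak N^\perp$,
$$\mathcal L(\kappa)^{-1}=\frac{r_*\langle l_*,\cdot\rangle}{\kappa-\kappa_*}+\mathcal G(\kappa),\qquad r_*=r+O(\varepsilon),\quad l_*=-\frac{Nr}\beta+O(\varepsilon).$$
Here $\mathcal G$ is holomorphic and uniformly bounded in the strip, and its $\sigma$-derivatives grow at most polynomially.

Put $f(x)=|\kappa_*|\tilde f(X)$ with $X=|\kappa_*|x$. It suffices to solve
$$\tilde f=u\,r_*+|\kappa_*|\,\mathcal G(|\kappa_*|\partial_X)Q(\tilde f,\tilde f),\qquad u'=-u+\langle l_*,Q(\tilde f,\tilde f)\rangle.\tag{A.3}$$
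Along the equilibria $J+ur-u^2L^{-1}Q(r,r)+\cdots$, the second derivative of the flux $\langle r,AM\rangle$ is $\nabla\lambda^E\cdot r=\alpha$. So $\langle Nr,Q(r,r)\rangle=-\alpha/2$. At $\varepsilon=0$, system (A.3) therefore reduces to $u'=-u+\alpha u^2/2\beta$, with solution $u_0=(\beta/\alpha)(1-\tanh\frac X2)$.

Let $\mathcal Z_l$ be the space of functions vanishing at $+\infty$, with norm $\|\cosh(X/2)u'\|_{H^l}$. For $l\ge1$, bilinear maps are bounded on $\mathcal Z_l$. The multiplier in (A.3) is uniformly bounded on it, by Plancherel's theorem on the lines of real part $\pm\frac12$. The linearized operator $\partial_X+\tanh\frac X2$ has the bounded right inverse
$$\phi\mapsto\operatorname{sech}^2\tfrac X2\int_0^X\cosh^2\tfrac{X'}2\,\phi(X')\,dX'.$$
The contraction principle gives a solution with $u(0)=u_0(0)$ and $\tilde f=u_0r+O(\varepsilon)$ in $\mathcal Z_{10}$. Taking difference quotients in (A.3) shows that it is $C^1$ in $\sigma$ with values in $\mathcal Z_4$, with a uniform bound.

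The limit of $F$ at $-\infty$ is a zero of $Q$ near $J$, hence a Jüttner distribution. It differs from $M(V_+)$ and satisfies the Rankine–Hugoniot relations, so it is $M(V^H(d))$.

Finally pass to $y=\int_0^xn$. Then $X=(d\,y/\beta)(1+O(\varepsilon))$ and $\partial_dX=O(|y|)$, which gives the estimates on the derivatives of $U^S$. The bound on $G^S$ follows from $|G^S|\lesssim|q(U^S)|\lesssim|U^S_y|$. ∎

### A.3 Proof of Proposition 3.2

Let $C_*$ denote any quantity bounded by $e^{C/\delta_2}$, with $C$ independent of $N_0$. By (2.2), every fixed negative power of $\delta_1$, $\delta_2$ or $\delta_3$ is of this kind. We choose $N_0$ so that $C_*T^{-1/4}\le\delta_2$ for all the $C_*$ below. If $\delta_2=0$, all terms involving $T$ are absent. We shall prove that
$$\|R^V\|\lesssim\frac{\min(\varepsilon^{1/2},s^{-1/6})}s+\frac{\delta_2^2\sqrt{\ln T}}s1_{t\le2T}+C_*\Big(s^{-5/4}+\sum\frac{|\dot X_i|}s\Big)1_{t\ge T},\tag{A.4}$$
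$$\|R\|_1\lesssim\varepsilon^{1/2}s^{-3/4}+C_*s^{-1}1_{t\ge T}.\tag{A.5}$$
These imply (3.9), because $\delta_2^2(\ln T)^{3/2}\lesssim\delta_2^{1/2}$ and $\int\dot X_i^2\le\delta_i^{-1}$. Along the way we verify (3.6)–(3.8) with
$$\gamma=s^{-1}\min(\varepsilon,s^{-1})+\delta_2^2(s^{-5/4}+\chi')+C_*s^{-3/2}1_{t\ge T}.$$

*Step 1. The contact region $|y|\le c_0s/2$.* Here $\Psi^\pm$ is smooth, homogeneous of degree $-\frac12$, and of size $\delta_2^2s^{-1/2}$. By Lemma 2.2,
$$|\Psi|\lesssim\delta_2s^{-1/2},\qquad|\nabla_{t,y} V_2|\lesssim\delta_2s^{1/2}\omega+\delta_2^2s^{-3/4}\langle\xi\rangle^{-3/2}.$$
Moreover $\Psi_y$, $\varphi(V_2)_y$, $\nabla_{t,y}V_{2y}$ and $\nabla_{t,y}V_{2yy}$ are $O(\delta_2\omega+\delta_2^2s^{-5/4})$. With (1.5), this gives (3.6), (3.7), and the bound (A.5) for $\mathcal R^G(U_2)$ and $\mathcal R(U_2)_y$.

For $\mathcal R^V$, put $e_2=\delta_2(s^{-3/2}\langle\xi\rangle^{-1}+s^{-7/4})$ and $e_2'=\delta_2^2s^{-5/4}\langle\xi\rangle^{-1/2}1_{t\le2T}$. Taylor's formula gives
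$$\Sigma[b]=s^{-1}\Sigma_0+\chi s^{-5/4}\Sigma_1+O(e_2+e_2').$$
Also $\varphi(V_2)=\varphi(V_r)+\Psi+O(|\Psi|^2)$, with a remainder that is smooth in $(b,\Psi)$. Hence
$$\mathcal R^V(U_2)=\Sigma[b]+\Psi_y+\big(D\varphi(V^c(b))^{-1}\Psi\big)_t+O(e_2).$$
The remainder here consists of terms bounded by $|\Psi_{yy}|$, $|\Psi_y|(|\Psi|+|\Psi_y|+|b_y|)$ and $|\Psi|(|\Psi||b_y|+|b_y|^2+|b_{yy}|)$.

The derivatives of $\psi_0$ and $\psi_1$ cancel $\Sigma_0$ and $\Sigma_1$. What is left is
$$\chi\,\partial_y\sum_\pm\zeta_\pm(\Psi^\pm-s^{-1/2}\psi^\pm)+\big(D\varphi(V^c(b))^{-1}\Psi\big)_t .\tag{A.6}$$
For $|\xi|\le1$ this is $O(\delta_2s^{-3/2})$. For $\xi\ge1$ we have
$$\Psi=\chi\Psi^++(1-\chi)s^{-1/2}\psi^++s^{-1/2}(\psi_0-\psi^+)+\chi s^{-3/4}\psi_1 .$$
Since $D\varphi(V_r)^{-1}\Psi^+_t+\Psi^+_y=0$, the expression (A.6) is $O(e_2+e_2')$. The case $\xi\le-1$ is the same. In this region $\|e_2\|\lesssim\delta_2s^{-5/4}$ and $\|e_2'\|\lesssim\delta_2^2\sqrt{\ln T}\,s^{-1}1_{t\le2T}$. This proves (A.4) here.

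*Step 2. A rarefaction in $y\ge c_0s/4$.* By (1.5),
$$\mathcal R^V(U_3)=O\big(|\varrho_{yy}|+\varrho_y^2+k_+\chi'\partial_k\varrho\big),$$
while $\mathcal R^G(U_3)$ and $\mathcal R(U_3)_y$ are $O(\varrho_y^{3/2}+k_+\chi'\partial_k\varrho)$. Lemma 2.1 gives (A.4), (A.5), (3.6) and (3.7). The identity $\varrho_t+\lambda_3\varrho_y=k_+\chi'\partial_k\varrho$ gives (3.8).

*Step 3. A shock in $y\ge c_0s/4$.* Estimate (3.8) follows from (3.5). For $t\le T$, $U_3$ is an exact shifted profile and contributes nothing to $R$. Let $t\ge T$. Then $|d-\delta_3|\lesssim\varepsilon\delta_3$, and admissibility gives
$$|Y_3-\sigma_3s|\le C_*\sqrt s\le\delta_3s/4.$$
So the derivatives of $W^+$ of order $l$ are $O(C_*s^{-1/2-l})$ on $c_0s/4\le y\le\max(Y_3,\sigma_3s)$. With Lemma 2.3 this gives (3.6) and (3.7).

The residual is
$$\dot d\,\partial_dU^S+\widetilde W_t+\mathcal A(U_3)\widetilde W_y+(\mathcal A(U_3)-\mathcal A(U_3^S))U^S_{3y}-(q(U_3)-q(U^S_3)).$$
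We have $|\widetilde W|\le C_*s^{-3/2}|y-Y_3|$, and the last term is $O(|\widetilde W||G^S|)$. Up to $O(C_*s^{-3/2}e^{-c\delta_3|y-Y_3|}+C_*s^{-2}1_{y<Y_3})$, the $V$-component therefore vanishes for $y>Y_3-2$. For $y\le Y_3-2$ it equals, up to the same error,
$$\frac d{dt}\big[V^H(d)-\chi W^+(s,Y_3)\big]+\chi'W^+(s,y),$$
because $W^+_t+D\varphi(V_r)W_y^+=0$. By (3.1), the bracket is
$$\big[V^H(d)-(d-\delta_3)\partial_dV^H(\delta_3)\big]+\chi\big[W^+(s,\sigma_3s)-W^+(s,Y_3)\big].$$
Its time derivative is $O\big(C_*(s^{-2}+s^{-3/2}|\dot X_3|)\big)$. The interval $[c_0s/4,Y_3]$ has length $O(s)$, and on it $\|W^+\|\lesssim\delta_2^2\sqrt{\ln(1/\delta_3)}$. This proves (A.4).

The $G$-component and the $y$-derivative of the residual are $O(C_*s^{-3/2})$ on this interval, and they decay exponentially to its right. This proves (A.5).

*Step 4. The overlap $c_0s/4\le y\le c_0s/2$.* Put $e_3=\min(\varepsilon,s^{-1})+\delta_2^2s^{-1/2}$. In the overlap, $G_l$, $U_{ly}$ and $\nabla_{t,y}U_{ly}$ are $O(e_3/s)$ for $l=2,3$. Lemmas 2.1(2), 2.2(3), 2.3 and condition (3.1) show that both $U_2$ and $U_3$ differ from $(V_r+\chi W^+,0)$ by $O(e_3')$, where
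$$e_3'=\min(\varepsilon,s^{-1})+\delta_2^2s^{-1/2}1_{t\le2T}+C_*s^{-3/4}1_{t\ge T}.$$
The gluing therefore adds $O(e_3'/s)$ to the residual and to $\bar U_y$, and $O((e_3+e_3')/s)$ to their $y$-derivatives. The overlap has length $O(s)$, so these terms satisfy (A.4), (A.5), (3.6) and (3.7).

Finally, on $y\le c_0s/2$ we have $|\rho_3|\lesssim e_3/s\lesssim\gamma$. For a shock, the $H^1$ norm of $\dot X_3U^S_{3y}$ on this half-line is $O(\delta_3^{3/2}e^{-c\delta_3s})$, which is covered by the first terms of (A.4) and (A.5). The left side is treated by reflection. ∎
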